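\documentclass[a4paper]{jpconf}
\usepackage{amsmath}
\usepackage{amssymb}
\newcommand{\A}{\mathcal{A}}
\newcommand{\BR}{\mathrm{BR}}
\newcommand{\CR}{\mathrm{CR}}

\begin{document}
\title{The exact reach of leptonic CPV phases in $\mu$--$e$ cLFV observables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Scans of models with two heavy neutral leptons indicate that CP violating (CPV) phases can erase the correlations between charged lepton flavour violating (cLFV) rates. We determine the extent of this effect analytically, at one loop, for any number of heavy singlets with arbitrary masses and phases. At a given $\mu\to e\gamma$ amplitude, the $\mu$--$e$ conversion amplitude lies in an explicit ellipse, whose two foci are optimal. Models that conserve lepton number fill an ellipse of this form, and we give a necessary and sufficient condition for Majorana terms to go beyond it. When they do not, the exact envelope of the two rates follows, and CP conserving models already cover all of it. A loss of correlation between these two rates is then no evidence for phases. The phases can instead be detected with three rates: $\mu\to e\gamma$, $\mu\to3e$ and conversion obey a law of cosines, which is exact for degenerate states and holds with a bounded remainder for any spectrum.
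\end{abstract}

\section{Motivation}
Heavy neutral leptons (HNL) can account for neutrino masses, and near the TeV scale they induce $\mu\to e\gamma$, $\mu\to3e$ and $\mu$--$e$ conversion at observable levels~\cite{IP,Alonso}. For degenerate states, and at lowest order in the mixing, the ratios of these rates depend only on the heavy mass~\cite{Chu,Alonso}. Terms quartic in the mixing grow with the mass and modify this prediction~\cite{IP,Tommasini,Urquia,Crivellin}.

Abada, Kriewald and Teixeira~\cite{AKT,KAT} scanned a ``3+2 toy model'' and found that Dirac and Majorana phases can destroy the correlations between pairs of rates. They proposed that such patterns may hint at CP violation. The same model has since been used to study angular asymmetries, as a way to recover the lost information~\cite{DKT}. Scans do not give the boundary of the allowed region, and they leave open whether more states would enlarge it.

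Two analytic studies are closest to ours. Ilakovac~\cite{Ilakovac} used Schwarz inequalities to bound individual cLFV amplitudes from above, for Dirac singlets. Ardu, Davidson and Lavignac~\cite{ADL} found linear relations among the complex Wilson coefficients of the inverse seesaw. The coefficients probed by the two decays and by conversion on a light target are related for nearly degenerate states, while for split masses they depend on as many invariants as there are coefficients.

Here we obtain optimal two-sided constraints that hold for split masses, for Majorana as well as Dirac states, and to all orders in the mixing. We first solve the degenerate case (Result~1). We then prove the general bound and its optimality (Result~2), and give a test of CP violation based on rates alone (Result~3).

\section{The reach of the phases: first approach}
We add $n$ Majorana states to the Standard Model, with $x_i=m_i^2/M_W^2$ and a $3\times n$ active-sterile mixing matrix $\Theta$. We write $H=\Theta\Theta^\dagger$, $C=\Theta^\dagger\Theta$ and $\lambda_i=\Theta_{ei}\Theta^*_{\mu i}$. Light neutrino and quark masses are neglected in the loops. If the only new fields are singlets, gauge invariance forbids a Majorana mass for the active neutrinos, so that
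\begin{equation}\label{seesaw}
\sum_i\sqrt{x_i}\,\Theta_{\alpha i}\Theta_{\beta i}=0\,,\qquad \alpha,\beta=e,\mu,\tau\,.
\end{equation}
We call this a \emph{singlet model}. Conversely, any $\Theta$ with $H<1$ that obeys Eq.~(\ref{seesaw}) defines one, upon completion to a unitary matrix. The toy model of~\cite{AKT,KAT} does not impose Eq.~(\ref{seesaw}), and we comment on it separately.

\subsection{Form factors and rates}
We take the one-loop form factors from~\cite{IP,Alonso}, with the light states eliminated by unitarity as in Appendix~B of~\cite{Urquia}. The dipole, the photon monopole and the semileptonic box are $(G,F,B)=\sum_i\lambda_i\,(\gamma,F_\gamma,b)(x_i)$, where
\begin{align}
\gamma(x)&=\frac{x(2x^2+5x-1)}{4(x-1)^3}-\frac{3x^3\ln x}{2(x-1)^4}\,,\qquad
b(x)=\frac{x}{x-1}-\frac{x\ln x}{(x-1)^2}\,,\nonumber\\
F_\gamma(x)&=-\frac{x(7x^2-x-12)}{12(x-1)^3}-\frac{x^2(x^2-10x+12)\ln x}{6(x-1)^4}\,,
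\end{align}
and $0<\gamma<1/2$. The $u$- and $d$-quark boxes are $-4B$ and $B$. The $Z$-penguin is $Z$ and the four-lepton box is $2(X-B)$, with
\begin{align}
Z&=\sum_i\lambda_i\,z(x_i)+\sum_{i,j}\Theta_{ei}\Theta^*_{\mu j}\left[C_{ij}\,g(x_i,x_j)+C^*_{ij}\,H_Z(x_i,x_j)\right],\label{Z}\\
X&=\sum_{i,j}\Theta_{ei}\Theta^*_{\mu j}\left[\tfrac12\Theta_{ei}\Theta^*_{ej}\,G_{\rm box}(x_i,x_j)-\Theta^*_{ei}\Theta_{ej}\,\hat F_X(x_i,x_j)\right].
\end{align}
Denoting divided differences by $u[x,y]=(u(x)-u(y))/(x-y)$, the loop functions are
\begin{align}
z&=\frac{5x}{2(x-1)}-\frac{x(3x+2)\ln x}{2(x-1)^2}\,,\qquad
g=-\frac{xy\ln(x/y)}{2(x-y)}\,,\qquad H_Z=\frac{\sqrt{xy}}4\,\phi[x,y]\,,\nonumber\\
F_X&=2xy\,j_1[x,y]-\Big(1+\frac{xy}4\Big)j_2[x,y]\,,\qquad
G_{\rm box}=\sqrt{xy}\,\big(2j_2[x,y]-(4+xy)j_1[x,y]\big)\,,\nonumber\\
\phi(x)&=\frac{x^2-4x}{1-x}\ln x\,,\qquad j_k(x)=\frac1{1-x}+\frac{x^k\ln x}{(1-x)^2}\,,
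\end{align}
and $\hat F_X=F_X(x,y)-F_X(x,0)-F_X(0,y)+F_X(0,0)$.

The rates, given in Eqs.~(3.3), (3.6) and (3.7) of~\cite{Alonso}, can be rearranged as
\begin{equation}
\BR_\gamma\equiv\BR(\mu\to e\gamma)=k_\gamma|G|^2,\quad
\CR=k_c|\A|^2,\quad
\BR_{3e}\equiv\BR(\mu\to3e)=k_3\|\mathbf V\|^2 .
\end{equation}
Here $k_\gamma=3\alpha/2\pi$, $k_3=\alpha_w^2/64\pi^2$ and $k_c=24\pi\alpha_w^2\zeta^2\Gamma_\mu/\Gamma_{\rm capt}$, with $\zeta=V^{(n)}-(1-4s_w^2)V^{(p)}$. The amplitudes are
\begin{align}
\A&=Z-\frac{4s_w^2V^{(p)}}{\zeta}F+\frac{7V^{(p)}+2V^{(n)}}{\zeta}B-\frac{s_w^2D}{2e\zeta}G\,,\label{A}\\
\mathbf V&=\Big(\sqrt2\,(Z-B+X+R),\;R,\;c_0G\Big)\,,\qquad R=2s_w^2(F-Z)+4s_w^2G\,,\label{V}
\end{align}
where $c_0^2=s_w^4\,[64\ln(m_\mu/m_e)-136]$.

Let $f(x)$ be the right-hand side of Eq.~(\ref{A}) with $(Z,F,B,G)$ replaced by $(z,F_\gamma,b,\gamma)$. Eliminating $Z$ in favour of $\A$ gives the identity
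\begin{equation}\label{Vdec}
\mathbf V=\A\,\boldsymbol\beta+\sum_i\lambda_i\gamma(x_i)\,\mathbf a(x_i)+\sqrt2\,X\,\mathbf e_1\,,\qquad
\boldsymbol\beta=\big(\sqrt2(1-2s_w^2),\,-2s_w^2,\,0\big)\,.
\end{equation}
Here $\mathbf e_1=(1,0,0)$, and the real vector $\gamma(x)\mathbf a(x)$ is Eq.~(\ref{V}) with $(Z,F,B,G,X)$ replaced by $(z-f,F_\gamma,b,\gamma,0)$.

All numbers below are direct evaluations of these formulae for aluminium. We use $V^{(p)}=0.0161$, $V^{(n)}=0.0173$, $D=0.0362$ and $\Gamma_{\rm capt}=0.7054\times10^6\,{\rm s}^{-1}$~\cite{Kitano}, together with $s_w^2=0.231$, $\alpha=1/137.04$ and $M_W=80.37$~GeV. For masses of 1, 1.21 and 5~TeV, one finds $f/\gamma=9.91$, $8.86$ and $1.27$.

\subsection{The quartic terms as integrals of squares}
Define two $3\times3$ matrices and a weight,
\begin{equation}
P(t)=\Theta\,{\rm diag}\Big(\frac{x_i}{t+x_i}\Big)\Theta^\dagger,\qquad
S(t)=\Theta\,{\rm diag}\Big(\frac{\sqrt{x_i}}{t+x_i}\Big)\Theta^T,\qquad
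w(t)=\frac{t(t+4)}{t+1}\,.
\end{equation}
In every singlet model,
\begin{align}
\A&=\sum_i\lambda_if(x_i)-\frac12\int_0^\infty\!dt\,(P^2)_{e\mu}+\frac14\int_0^\infty\!dt\,w\,(SS^\dagger)_{e\mu}\,,\label{Aint}\\
X&=\int_0^\infty\!dt\left[\frac{1+2t+t^2/4}{(1+t)^2}\,P_{ee}P_{e\mu}+\frac t2\Big(1+\frac3{(1+t)^2}\Big)S_{ee}S^*_{e\mu}\right].\label{Xint}
\end{align}

To derive Eq.~(\ref{Aint}), note first that $g=-\frac12\int_0^\infty dt\,xy/[(t+x)(t+y)]$. Next, $w=t+3-3/(t+1)$ gives $\int_0^\Lambda dt\,w/(t+x)=\Lambda+(3-x)\ln\Lambda-\phi(x)+o(1)$. Taking a divided difference,
\begin{equation}\label{HZ}
H_Z(x,y)=\frac{\sqrt{xy}}4\lim_{\Lambda\to\infty}\left[\int_0^\Lambda\frac{w\,dt}{(t+x)(t+y)}-\ln\Lambda\right].
\end{equation}
The $\ln\Lambda$ term drops out of Eq.~(\ref{Z}) by Eq.~(\ref{seesaw}).

For Eq.~(\ref{Xint}), use $j_k[x,y]=(-1)^k\int_0^\infty dt\,t^k/[(1+t)^2(t+x)(t+y)]$ for $k=1,2$. The subtractions in $\hat F_X$ turn $t^2/[(t+x)(t+y)]$ into $xy/[(t+x)(t+y)]$, which gives the first term. In $G_{\rm box}$, the identity $x/(t+x)=1-t/(t+x)$ and Eq.~(\ref{seesaw}) allow $4+xy$ to be replaced by $4+t^2$, which gives the second.

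The Majorana term in Eq.~(\ref{Aint}) is thus an entry of a positive semidefinite matrix. In the toy model the corresponding integral diverges, and Eq.~(\ref{HZ}) amounts to one particular subtraction. The divergence itself is known: it is the renormalisation of dimension-six operators by two insertions of an active Majorana mass~\cite{Weinberg2}. The subtracted function $H_Z(x,x)\simeq-\frac x4(1+\ln x)$ is negative for heavy states. Its sign is therefore opposite to that of the Majorana term in any singlet model.

\subsection{Degenerate states}
It is convenient to measure the dipole against its Schwarz bound,
\begin{equation}
\bar G=\sqrt{N_eN_\mu}\,,\qquad N_\alpha=\sum_i\gamma(x_i)|\Theta_{\alpha i}|^2,\qquad
\overline{\BR}_\gamma=k_\gamma\bar G^2 .
\end{equation}
These quantities contain no phases, and $|G|\le\bar G\le\frac12\sqrt{H_{ee}H_{\mu\mu}}$. For real $k_1>k_2$, let $\mathcal E(k_1,k_2)$ be the set of complex pairs $(G,\A)$ such that
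\begin{equation}\label{ellipse}
|\A-k_1G|+|\A-k_2G|\le(k_1-k_2)\,\bar G\,.
\end{equation}
At fixed $G$ this is an ellipse in the $\A$ plane. Equivalently,
\begin{equation}\label{split}
G=G_1+G_2\,,\qquad \A=k_1G_1+k_2G_2\,,\qquad |G_1|+|G_2|\le\bar G\,.
\end{equation}
Finally, let $\sigma(x)=-\hat F_X(x,x)$ and $\psi=\arg(\A/G)$.

\medskip\noindent\textbf{Result 1.} \emph{Consider singlet models with all $x_i=x$, and fix $H_{ee},H_{\mu\mu},H_{\tau\tau}>0$, with sum below one. The attainable pairs $(G,\A)$ form exactly the set $\mathcal E(k_1,k_2)$, where}
\begin{equation}
k_1=\frac{f(x)-x(H_{ee}+H_{\mu\mu})/2}{\gamma(x)}\,,\qquad k_2=k_1-\frac{xH_{\tau\tau}}{2\gamma(x)}\,.
\end{equation}
\emph{With $\tilde{\mathbf a}=\mathbf a(x)+\sqrt2\,H_{ee}\,\mathbf e_1\,\sigma(x)/\gamma(x)$, the third rate is}
\begin{equation}\label{cosine}
\BR_{3e}=k_3\left(\|\tilde{\mathbf a}\|^2|G|^2+\|\boldsymbol\beta\|^2|\A|^2+2\,\tilde{\mathbf a}\cdot\boldsymbol\beta\,|G||\A|\cos\psi\right).
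\end{equation}

\noindent\emph{Proof.} Equation~(\ref{seesaw}) now reads $\Theta\Theta^T=0$, so $S=0$ and $P=Hx/(t+x)$. Hence
\begin{equation}\label{deg}
\A=k_1G-\tfrac x2\,H_{e\tau}H_{\tau\mu}\,,\qquad X=\sigma(x)H_{ee}H_{e\mu}\,,
\end{equation}
and Eq.~(\ref{cosine}) follows from Eq.~(\ref{Vdec}). Split the rows $\Theta_e$ and $\Theta_\mu$ into parts orthogonal and parallel to $\Theta_\tau$. Their contributions to $G$ are $G_1$ and $G_2=\gamma H_{e\tau}H_{\tau\mu}/H_{\tau\tau}$. The Schwarz inequality gives $|G_1|+|G_2|\le\bar G$, which is Eq.~(\ref{split}).

For the converse take two Dirac states. A Dirac state with mixing vector $\theta$ is a pair of degenerate columns $(\theta,i\theta)/\sqrt2$ of $\Theta$. It obeys Eq.~(\ref{seesaw}) and does not contribute to $S$. Let the tau mix only with the second state. Writing $\gamma_k$ for the value of $\gamma$ at the mass of state $k$, set
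\begin{equation}\label{construct}
(\sqrt{\gamma_k}\,\theta_{ek})_{k=1,2}=\sqrt{N_e}\,(e^{i\chi_1}\cos\xi,\;e^{i\chi_2}\sin\xi)\,,\qquad
(\sqrt{\gamma_k}\,\theta_{\mu k})_{k=1,2}=\sqrt{N_\mu}\,(\cos\xi',\;\sin\xi')\,.
\end{equation}
Any $G_1,G_2$ allowed by Eq.~(\ref{split}) is obtained with $\chi_k=\arg G_k$ and $\cos(\xi\mp\xi')=(|G_1|\pm|G_2|)/\bar G$. Real $G_1,G_2$ correspond to a CP conserving model.\hfill$\square$

\medskip
At 1~TeV one has $\mathbf a=(-19.55,\,9.23,\,3.31)$ and $\sigma=44$. Dropping the small $H_{ee}$ term, Eq.~(\ref{cosine}) becomes
\begin{equation}\label{num}
\BR_{3e}=0.217\,\BR_\gamma+0.100\,\CR-0.289\sqrt{\BR_\gamma\,\CR}\,\cos\psi\,.
\end{equation}
At 5~TeV the coefficients are $0.226$, $0.100$ and $0.294$, so the relation hardly depends on the mass. It also holds in the toy model, up to a box term cubic in the electron mixing, because Eq.~(\ref{Vdec}) does not involve $H_Z$.

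A correlation therefore survives for all values of the phases. For instance,~\cite{KAT} notes that at 1~TeV a signal $\BR_{3e}=10^{-15}$ is compatible with $\CR=10^{-18}$. Equation~(\ref{num}) then requires $\BR_\gamma\simeq4.6\times10^{-15}$.

Given $x$ and $H_{ee}$, the three rates determine $\cos\psi$. By Eq.~(\ref{deg}) they also determine the modulus of a CP-odd invariant,
\begin{equation}
\big|{\rm Im}(H_{e\tau}H_{\tau\mu}H_{\mu e})\big|=\frac{2\,|G||\A||\sin\psi|}{x\,\gamma(x)}\,.
\end{equation}
The T-odd asymmetry in $\mu\to3e$ is linear in the imaginary parts of the form factors times $G^*$~\cite{DKT}. It is thus predicted by the rates, up to its sign.

\section{Towards arbitrary heavy spectra}
We now allow any number of states, with all $x_i$ in a window $I=[x_{\min},x_{\max}]\subset(0,\infty)$ and with ${\rm tr}\,H\le T$, where $0<T<1$. The Majorana term is controlled by the distance
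\begin{equation}
d(x,y)^2=\frac14\int_0^\infty\!dt\,w\Big(\frac1{t+x}-\frac1{t+y}\Big)^2=\frac{\phi'(x)+\phi'(y)-2\phi[x,y]}4\,.
\end{equation}
Define
\begin{equation}
\kappa_0=\max_{x\in I}\frac{f(x)}{\gamma(x)}\,,\qquad
\kappa_-=\min_{x\in I}\frac{f(x)-Tx/2}{\gamma(x)}\,,\qquad
r_\kappa(x)=\sqrt{\frac{\kappa\gamma(x)-f(x)}{x}}\quad(\kappa\ge\kappa_0)\,,
\end{equation}
and let $x_0$ and $x_-$ be points where the two extrema are reached. Let $\kappa_+$ be the smallest $\kappa\ge\kappa_0$ for which
\begin{equation}\label{kplus}
\sqrt T\,d(x,y)\le r_\kappa(x)+r_\kappa(y)\qquad\text{for all }x,y\in I\,.
\end{equation}
It exists because $d$ is bounded on $I\times I$, while $r_\kappa$ grows continuously and uniformly to infinity with $\kappa$.

Below, a value of $(G,\A)/\bar G$ is said to be \emph{reached} if it is a limit of values taken by models in the class considered.

\medskip\noindent\textbf{Result 2.} \emph{For any $n$, any masses in $I$, and any mixings and phases with ${\rm tr}\,H\le T$:}
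\begin{enumerate}
\item \emph{Every singlet model lies in $\mathcal E(\kappa_+,\kappa_-)$. If lepton number is conserved, it lies in $\mathcal E(\kappa_0,\kappa_-)$.}
\item \emph{Every point of $\mathcal E(\kappa_0,\kappa_-)$ is reached by two Dirac states. Those with real $\A/G$, and those with $G=0$ up to an overall phase, are reached without CP violation.}
\item \emph{The value $\A/G=\kappa_+$ is reached by a CP conserving model with $n=4$ and $|G|=\bar G$. Neither focus in (i) can be moved inwards.}
\item \emph{Majorana terms leave the region $\mathcal E(\kappa_0,\kappa_-)$ unchanged if and only if}
\begin{equation}\label{threshold}
T\,x\,d(x,x_0)^2\le\kappa_0\gamma(x)-f(x)\qquad\text{for all }x\in I\,.
\end{equation}
\end{enumerate}

\subsection{Derivation of the bound}
The first step reduces the Majorana term to a problem with two masses. For complex numbers $\nu_i$ with $\sum_i\nu_i=0$, define
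\begin{equation}
\|\nu\|_w^2=\frac14\int_0^\infty\!dt\,w\,\Big|\sum_i\frac{\nu_i}{t+x_i}\Big|^2 .
\end{equation}
We claim that, for any function $r\ge0$ on $I$,
\begin{equation}\label{lemma}
d(x,y)\le r(x)+r(y)\ \text{ on } I\times I\quad\Longrightarrow\quad\|\nu\|_w\le\sum_i|\nu_i|\,r(x_i)\,.
\end{equation}

For real $\nu\ne0$ we use the standard decomposition of transport theory. Let $M$ be the sum of the positive entries, and let $\delta_i$ be the unit vectors. Then $\nu=\sum(\nu_i|\nu_j|/M)(\delta_i-\delta_j)$, where the sum runs over $\nu_i>0>\nu_j$. Since $\|\delta_i-\delta_j\|_w=d(x_i,x_j)$, the triangle inequality gives the claim. For complex $\nu$, writing $r_i=r(x_i)$,
\begin{equation}
\|\nu\|_w^2=\|{\rm Re}\,\nu\|_w^2+\|{\rm Im}\,\nu\|_w^2
\le\Big(\sum_ir_i|{\rm Re}\,\nu_i|\Big)^2+\Big(\sum_ir_i|{\rm Im}\,\nu_i|\Big)^2
\le\Big(\sum_ir_i|\nu_i|\Big)^2,
\end{equation}
where the last step is the triangle inequality in the plane.

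Now fix a model, and let $\mathcal W\subset\mathbb C^n$ be the space of vectors $v$ with $\sum_i\sqrt{x_i}\,v_i\Theta_{\rho i}=0$ for $\rho=e,\mu,\tau$. By Eq.~(\ref{seesaw}), it contains the rows $\Theta_e$ and $\Theta_\mu$. Consider the two Hermitian forms on $\mathcal W$ whose diagonal values are
\begin{align}
\Gamma(v,v)&=\sum_i\gamma(x_i)|v_i|^2,\nonumber\\
K(v,v)&=\sum_if(x_i)|v_i|^2-\frac12\sum_\rho\int_0^\infty\!dt\,\Big|\sum_i\frac{x_iv_i\Theta^*_{\rho i}}{t+x_i}\Big|^2+\sum_\rho\|\nu^\rho\|_w^2\,,\label{K}
\end{align}
where $\nu^\rho_i=\sqrt{x_i}\,v_i\Theta_{\rho i}$. Then $G=\Gamma(\Theta_e,\Theta_\mu)$ and, by Eq.~(\ref{Aint}), $\A=K(\Theta_e,\Theta_\mu)$.

For a lower bound on $K$, drop the last term of Eq.~(\ref{K}). By the Schwarz inequality and $\int_0^\infty dt\,x^2/(t+x)^2=x$, each integral is at most $H_{\rho\rho}\sum_ix_i|v_i|^2$. Summing over $\rho$ gives $K\ge\kappa_-\Gamma$.

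For an upper bound, drop the middle term and apply Eq.~(\ref{lemma}) with $r=r_{\kappa_+}/\sqrt T$:
\begin{equation}
\|\nu^\rho\|_w^2\le\frac1T\Big(\sum_i|\Theta_{\rho i}||v_i|\sqrt{\kappa_+\gamma(x_i)-f(x_i)}\Big)^2
\le\frac{H_{\rho\rho}}T\sum_i|v_i|^2\big(\kappa_+\gamma(x_i)-f(x_i)\big)\,.
\end{equation}
Summing over $\rho$ gives $K\le\kappa_+\Gamma$.

The forms $K-\kappa_-\Gamma$ and $\kappa_+\Gamma-K$ are thus positive semidefinite. Call $p_\alpha$ and $q_\alpha$ their diagonal values on $\Theta_\alpha$, so that $p_\alpha+q_\alpha=(\kappa_+-\kappa_-)N_\alpha$. Then
\begin{equation}
|\A-\kappa_-G|+|\kappa_+G-\A|\le\sqrt{p_ep_\mu}+\sqrt{q_eq_\mu}\le\sqrt{(p_e+q_e)(p_\mu+q_\mu)}=(\kappa_+-\kappa_-)\,\bar G\,.
\end{equation}
This last step is the familiar mechanism behind elliptical numerical ranges~\cite{HJ}. If lepton number is conserved, the heavy states are Dirac and $S=0$. The last term of Eq.~(\ref{K}) can then be omitted from the start, and $K\le\kappa_0\Gamma$. This proves (i).

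\subsection{Optimality}
For (ii), take two Dirac states at $x_0$ and $x_-$. Use Eq.~(\ref{construct}) with $N_e,N_\mu=\mathcal O(\epsilon^2)$, and let the tau mix only with the second state, with $H_{\tau\tau}=T-H_{ee}-H_{\mu\mu}$. Equation~(\ref{Aint}) gives $\A=\kappa_0G_1+\kappa_-G_2+\mathcal O(\epsilon^4)$. As $\epsilon\to0$, this reaches every point of Eq.~(\ref{split}). In the cases named in (ii), $G_1$ and $G_2$ can be made real by rephasing the electron field. In particular, both $\A/G=\kappa_0$ and $\A/G=\kappa_-$ are reached with $|G|=\bar G$.

For (iii), it remains to treat $\kappa_+>\kappa_0$. Then $r\equiv r_{\kappa_+}$ is positive on $I$. By compactness, Eq.~(\ref{kplus}) is an equality for some $x\ne y$, since otherwise $\kappa_+$ could be lowered. Take four states with spectrum $(x,x,y,y)$, write $r_x=r(x)$ and $r_y=r(y)$, and set
\begin{align}
\Theta_e=\Theta_\mu&=\frac\epsilon{\sqrt2}\Big(\frac{1}{\sqrt{xr_x}},\,\frac{i}{\sqrt{xr_x}},\,\frac1{\sqrt{yr_y}},\,\frac i{\sqrt{yr_y}}\Big)\,,\nonumber\\
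\Theta_\tau&=\frac c{\sqrt2}\big(\sqrt{r_x},\,-i\sqrt{r_x},\,-\sqrt{r_y},\,i\sqrt{r_y}\big)\,.
\end{align}
The condition ${\rm tr}\,H=T$ fixes $c^2=T/(r_x+r_y)+\mathcal O(\epsilon^2)$. Each column is real or imaginary, so CP is conserved.

One finds $P_{e\tau}=0$. The only non-zero entries of $S$, up to symmetry, are $S_{e\tau}=S_{\mu\tau}=\epsilon c\,[1/(t+x)-1/(t+y)]$. They fall as $t^{-2}$, so Eq.~(\ref{seesaw}) holds. The Majorana term in Eq.~(\ref{Aint}) equals
\begin{equation}
\epsilon^2c^2d(x,y)^2=\epsilon^2(r_x+r_y)+\mathcal O(\epsilon^4)\,.
\end{equation}
On the other hand, $\sum_i\lambda_i\,[\kappa_+\gamma(x_i)-f(x_i)]=\epsilon^2(r_x+r_y)$. Hence $\A=\kappa_+G+\mathcal O(\epsilon^4)$, with $G=\bar G$. At $|G|=\bar G$, Eq.~(\ref{ellipse}) confines $\A/G$ to the segment between the two foci, so neither can be moved inwards.

For (iv), parts (i)--(iii) show that the region is unchanged exactly when $\kappa_+=\kappa_0$. Since $r_{\kappa_0}(x_0)=0$, Eq.~(\ref{kplus}) with $\kappa=\kappa_0$ and $y=x_0$ is Eq.~(\ref{threshold}). Conversely, Eq.~(\ref{threshold}) and $d(x,y)\le d(x,x_0)+d(x_0,y)$ imply Eq.~(\ref{kplus}) with $\kappa=\kappa_0$.\hfill$\square$

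\medskip
Four states are the minimum needed to fill an ellipse. For $n\le3$, Eq.~(\ref{seesaw}) forces the rows of $\Theta$ to be parallel~\cite{KS}, because an isotropic subspace of $\mathbb C^n$ has dimension at most $n/2$. Then $|G|=\bar G$ and $\A/G$ is real. Note also that the extremal model with $\kappa_+>\kappa_0$ violates lepton number, so its radiative neutrino masses must be tuned away~\cite{KS}. The models in (ii) need no such tuning.

\subsection{The envelope of the rates}
Let $\kappa_c=(\kappa_++\kappa_-)/2$ and $\Delta=(\kappa_+-\kappa_-)/2$. Result~2 implies $|\A-\kappa_cG|\le\Delta\bar G$, and therefore
\begin{equation}\label{envelope}
\left|\sqrt{\frac{k_\gamma}{k_c}\,\CR}-|\kappa_c|\sqrt{\BR_\gamma}\right|\le\Delta\sqrt{\overline{\BR}_\gamma}\,,\qquad \BR_\gamma\le\overline{\BR}_\gamma\,.
\end{equation}
Suppose that Eq.~(\ref{threshold}) holds, or that lepton number is conserved (in which case $\kappa_+$ is replaced by $\kappa_0$). Then Eq.~(\ref{envelope}) is the \emph{exact} envelope. Indeed, $\A/G$ is real on the major axis of the ellipse, and along this axis $|\A|$ already takes every value allowed by Eq.~(\ref{envelope}). By (ii), CP conserving models cover the entire envelope. Conversion can be cancelled precisely when $\kappa_c^2\,\BR_\gamma\le\Delta^2\,\overline{\BR}_\gamma$.

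The condition~(\ref{threshold}) is mild. For aluminium above 1~TeV, $f/\gamma$ falls by about $2.7$ per unit of $\ln x$, so $x_0=x_{\min}$. Replacing $w$ by $t$ gives $d^2\simeq(\ell\coth\ell-1)/2$, where $\ell$ is the logarithm of the mass ratio. Equation~(\ref{threshold}) then reads approximately
\begin{equation}
T\,x_{\max}\big(\coth\ell-1/\ell\big)\lesssim5\,,\qquad \ell=\ln(m_{\max}/m_{\min})\,.
\end{equation}
Take $T=2\times10^{-3}$, which is of the order of the limits from global fits~\cite{Blennow}. The condition holds both for the window 1--1.21~TeV, scanned in~\cite{KAT}, and for the window 1--5~TeV. The corresponding envelopes are
\begin{align}
\big|\sqrt{\CR}-0.55\sqrt{\BR_\gamma}\big|&\le0.046\sqrt{\overline{\BR}_\gamma}&&(1\text{--}1.21~{\rm TeV})\,,\nonumber\\
\big|\sqrt{\CR}-0.10\sqrt{\BR_\gamma}\big|&\le0.49\sqrt{\overline{\BR}_\gamma}&&(1\text{--}5~{\rm TeV})\,.
\end{align}

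The same argument solves the toy model for degenerate states with $H_Z(x,x)<0$. There $K=f+gC+H_ZC^*$ on all of $\mathbb C^n$, and both $C$ and $C^*$ are positive semidefinite with trace at most $T$. The foci are therefore $f/\gamma$ and $[f-T(x/2+|H_Z|)]/\gamma$. Two Majorana states, with the tau mixing with only one of them, reach every point as in (ii).

The distance between these foci exceeds that of a degenerate singlet model by the factor $1+2|H_Z|/x$. This equals $4.0$ at 1~TeV and $5.6$ at 5~TeV. At equal $T$ and $\bar G$, and with a vanishing dipole, the toy model thus overestimates the largest conversion rate by factors of about 16 and 32.

\subsection{A test of CP violation with three rates}
\noindent\textbf{Result 3.} \emph{For any singlet model with masses in $I$, and any real vector $\mathbf a_0$,}
\begin{equation}\label{tri}
\left|\sqrt{\BR_{3e}/k_3}-\big\|\,|G|\,\mathbf a_0+e^{i\psi}|\A|\,\boldsymbol\beta\,\big\|\right|\le\varrho\,,
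\end{equation}
\emph{where}
\begin{equation}
\varrho=\bar G\,\max_{x\in I}\|\mathbf a(x)-\mathbf a_0\|+\sqrt2\Big[\sigma(x_{\max})+\tfrac12\,x_{\max}\,d(x_{\min},x_{\max})^2\Big]H_{ee}^{3/2}H_{\mu\mu}^{1/2}\,.
\end{equation}
\emph{If the measured rates violate Eq.~(\ref{tri}) for both $\psi=0$ and $\psi=\pi$, the model violates CP.}

\medskip\noindent\emph{Proof.} Subtract $\A\boldsymbol\beta+G\mathbf a_0$ from Eq.~(\ref{Vdec}). Since $\sum_i|\lambda_i|\gamma(x_i)\le\bar G$, what is left of the sum over $i$ is bounded by the first term of $\varrho$.

To bound $X$, use Eq.~(\ref{Xint}). One has $|P_{\alpha\beta}|\le\sqrt{H_{\alpha\alpha}H_{\beta\beta}}\;x_{\max}/(t+x_{\max})$, so its first term is at most $\sigma(x_{\max})H_{ee}^{3/2}H_{\mu\mu}^{1/2}$. The weight of its second term is at most $w/2$. That term is therefore at most $2\|\nu^{ee}\|_w\|\nu^{e\mu}\|_w$, with $\nu^{\alpha\beta}_i=\sqrt{x_i}\,\Theta_{\alpha i}\Theta_{\beta i}$. The function $1/(t+x)$ is monotonic in $x$, so Eq.~(\ref{lemma}) applies with the constant $r=d(x_{\min},x_{\max})/2$. It gives $\|\nu^{\alpha\beta}\|_w\le r\sqrt{x_{\max}H_{\alpha\alpha}H_{\beta\beta}}$, and Eq.~(\ref{tri}) follows.

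If CP is conserved, the charged leptons can be rephased so that each column of $\Theta$ is real or imaginary. Then $P$, $S$, $G$ and $\A$ are real, and $\psi$ is $0$ or $\pi$.\hfill$\square$

\medskip
The vector $\mathbf a(x)$ varies slowly, reaching $(-20.21,\,8.88,\,3.31)$ at 5~TeV. Over 1--5~TeV it stays within about $0.4$ of the midpoint of its two end values, compared with a length of $22$. For split masses, applying the test requires upper limits on $H_{ee}$ and $H_{\mu\mu}$ that make $\varrho$ small compared with $\sqrt{\BR_{3e}/k_3}$.

\section{Summary and conclusions}
Whatever the number of heavy singlets, their phases move the conversion amplitude only within the ellipse of Result~2. Its foci are optimal, and at most two distinct masses are needed to determine each. The ellipse is the exact attainable region if lepton number is conserved or if Eq.~(\ref{threshold}) holds. In those cases, CP conserving models reproduce every allowed pair of $\mu\to e\gamma$ and conversion rates. The information on the phases lies in the relation between three rates.

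As a check of this relation, Table~\ref{tab} compares Eq.~(\ref{cosine}) with the six benchmark points of~\cite{KAT}. From the published $\BR_\gamma$ and $\CR$ we predict an interval for $\BR_{3e}$, without using any mixing angle or phase. All six published values agree with it to the single digit quoted, over ten orders of magnitude.

\begin{table}[h]
\caption{\label{tab}Benchmark points of~\cite{KAT}, with $m_4=m_5=5$~TeV; primed points have non-vanishing phases. The last column is the range of Eq.~(\ref{cosine}) for $|\cos\psi|\le1$, neglecting $X$.}
\begin{center}
\begin{tabular}{|l|c|c|c||c|}
\hline
 & $\BR_\gamma$ & $\CR({\rm Al})$ & $\BR_{3e}$ & predicted $\BR_{3e}$\\
\hline\hline
${\rm P}_1$ & $3\times10^{-16}$ & $9\times10^{-15}$ & $1\times10^{-15}$ & $(0.5\text{--}1.4)\times10^{-15}$\\
${\rm P}_1'$ & $1\times10^{-13}$ & $1\times10^{-16}$ & $2\times10^{-14}$ & $(2.2\text{--}2.4)\times10^{-14}$\\
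\hline
${\rm P}_2$ & $2\times10^{-23}$ & $2\times10^{-19}$ & $2\times10^{-20}$ & $(1.9\text{--}2.1)\times10^{-20}$\\
${\rm P}_2'$ & $6\times10^{-14}$ & $9\times10^{-14}$ & $4\times10^{-14}$ & $(0.1\text{--}4.4)\times10^{-14}$\\
\hline
${\rm P}_3$ & $2\times10^{-11}$ & $3\times10^{-9}$ & $3\times10^{-10}$ & $(2.3\text{--}3.8)\times10^{-10}$\\
${\rm P}_3'$ & $8\times10^{-15}$ & $6\times10^{-14}$ & $1\times10^{-14}$ & $(0.1\text{--}1.4)\times10^{-14}$\\
\hline
\end{tabular}
\end{center}
\end{table}

All statements concern the one-loop amplitudes, and the numerical coefficients inherit the uncertainties of the nuclear overlap integrals. For split masses, optimality refers to the limit of small electron and muon mixings at fixed $T$. When lepton number is violated and Eq.~(\ref{threshold}) fails, the bound and the optimality of its foci still hold, but we have not shown that the whole ellipse is reached.

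\end{document}
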